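\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}

\begin{document}

\title{{\bf Setwise Distinguishable Permutations\\ up to a Polynomial Factor}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m(n)$ be the largest size of a family of permutations of $[n]$ in which every member maps some set differently from all the other members. Haviv (MFCS, 2026) proved that $4^n/2^{O(\sqrt{n \log n})} \leq m(n) \leq 4^n/\sqrt{n}$ and proposed the problem of closing the gap. We improve both bounds by showing that
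\[ \frac{4^n}{n^{9/4+o(1)}} \leq m(n) \leq \frac{1}{n+1}\binom{2n}{n}. \]
This determines $m(n)$ up to a factor of $n^{3/4+o(1)}$ and implies that $m(n) = 2^{2n-\Theta(\log n)}$. We also give an explicit family of size $\Omega(4^n/n^{7/2})$, and we show that the answer to the skew version of the problem is exactly the $n$th Catalan number.
\end{abstract}

\section{Introduction}

Many questions in extremal combinatorics ask how large a family can be when each of its members has a witness separating it from the rest. Sperner's theorem on antichains~\cite{Sperner28} and Bollob\'as's theorem on set pairs~\cite{Bollobas65} are classical examples. Such a question often has a {\em skew} version, in which the family is ordered and each member has to be separated only from its predecessors. Linear algebra is well suited to skew versions, as in the extension of Bollob\'as's theorem by Frankl~\cite{Frankl82} and Kalai~\cite{Kalai84}.

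For permutations, much of the literature concerns families whose members must agree. Frankl and Deza~\cite{DezaFrankl77} and Ellis, Friedgut, and Pilpel~\cite{EllisFP11} studied agreement on points, and Ellis~\cite{Ellis12} studied agreement on the image of a set. The present paper deals with a problem of Haviv~\cite{Haviv26}, in which images of sets serve as separating witnesses. That problem arose from work of Jansen and Kratsch~\cite{JansenK13} on kernels for graph coloring.

\subsection{Setwise Distinguishable Permutations}

We write $[n]=\{1,\ldots,n\}$, $[0]=\emptyset$, and $\overline{A}=[n]\setminus A$. The symbol $\log$ denotes the logarithm to base $2$.

\begin{definition}[\cite{Haviv26}]\label{def:main}
A family $\calF$ of permutations of $[n]$ is {\em setwise distinguishable} if each $\pi \in \calF$ has a set $A \subseteq [n]$ such that no other member of $\calF$ maps $A$ to $\pi(A)$. The maximum size of such a family is denoted by $m(n)$.
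\end{definition}

The main theorem of~\cite{Haviv26} states that $m(n)=2^{(2-o(1))\cdot n}$, and its quantitative form is
\begin{equation}\label{eq:old}
2^{2n-O(\sqrt{n \log n})} \leq m(n) \leq 2^{2n-(\log n)/2}.
\end{equation}
To our knowledge, these are the best previous bounds. Closing the gap between them is posed as a problem in~\cite{Haviv26}. We reduce this gap to a factor that is sublinear in $n$. Let
\[ C_n = \frac{1}{n+1}\binom{2n}{n} = \Theta\Big(\frac{4^n}{n^{3/2}}\Big) \]
denote the $n$th Catalan number.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that for all sufficiently large $n$,
\[ \frac{4^n}{n^{9/4}} \cdot 2^{-c \sqrt{\log n \cdot \log\log n}} \leq m(n) \leq C_n. \]
In particular, $m(n) = 2^{2n-\Theta(\log n)}$.
\end{theorem}

Thus the second-order term of $\log m(n)$ is logarithmic. We do not determine its coefficient, which Theorem~\ref{thm:main} places between $-9/4-o(1)$ and $-3/2+o(1)$.

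For the skew version we obtain the exact answer. Call a sequence $\pi_1,\ldots,\pi_m$ of permutations of $[n]$ {\em skew setwise distinguishable} if there are sets $A_1,\ldots,A_m \subseteq [n]$ such that $\pi_i(A_j) \neq \pi_j(A_j)$ whenever $i<j$.

\begin{theorem}\label{thm:skew}
For every positive integer $n$, the maximum length of a skew setwise distinguishable sequence of permutations of $[n]$ is $C_n$.
\end{theorem}

The lower bound in Theorem~\ref{thm:main} is probabilistic. The proof of Theorem~\ref{thm:skew} also yields an explicit setwise distinguishable family of size $\Omega(4^n/n^{7/2})$ (see Corollary~\ref{cor:explicit}).

\subsection{Techniques and Related Work}

The upper bound is a dimension argument. The relevant space has dimension $C_n$, a classical fact from the theory of the Temperley--Lieb algebra. Bases of this algebra indexed by excedance positions and values of permutations are also known; see Bergeron and Gagnon~\cite{BergeronG23}. These facts underlie Theorem~\ref{thm:skew}, for which we give a direct proof.

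For the lower bound, we construct a collection of pairs $(A,B)$ of sets, each with a permutation that maps $A$ to $B$ and realizes no other pair of the collection. We start from about $4^n/n^{3/2}$ pairs that admit a permutation moving the elements of $A$ forward and all other elements backward. For such a permutation $\pi$, the pair $(A,B)$ is the unique maximizer of a certain linear weight among the pairs $(A',\pi(A'))$. Hence the pairs of any one weight form a valid collection. We arrange for the weight to take only $n^{1+o(1)}$ values, which gives a bound of $4^n/n^{5/2+o(1)}$.

To go further, we use $n^{1/4-o(1)}$ different weights at once. We introduce a second linear function, with values in the circle $\R/\Z$, so that every pair is represented by a point of $\Z \times \R/\Z$. There is enough freedom in the choice of $\pi$ to force the pairs $(A',\pi(A'))$ to stay close to a line of any prescribed slope, as long as the weight drops by at most $n^{1/2-o(1)}$. It then suffices to find many points, each with a line through it that stays away from the other points.

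Two ingredients adapt ideas from other areas. The permutations are found by Hall's theorem and dyadic chaining, in the spirit of the matching theorems of Ajtai, Koml\'os, and Tusn\'ady~\cite{AKT84} and of Leighton and Shor~\cite{LeightonS89}. The configuration of points and lines is a variant, for the circle, of recent constructions of induced point--line matchings. Tangents to a parabola were used for that purpose by Hunter, Pohoata, Verstra\"ete, and Zhang~\cite{HPVZ26}, and Pohoata~\cite{Pohoata26} reached the sharp exponent using a positive definite form on a number field. We use the sum of the squares of the digits, as in Behrend's construction~\cite{Behrend46}.

\subsection{Outline}

Section~\ref{sec:catalan} proves Theorem~\ref{thm:skew} and derives the upper bound on $m(n)$ and the explicit construction. Section~\ref{sec:lower} proves the lower bound in Theorem~\ref{thm:main}. Section~\ref{sec:conclude} discusses what remains open.

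\section{The Catalan Bound}\label{sec:catalan}

We use one direction of a characterization of $m(n)$ from~\cite{Haviv26}.

\begin{lemma}[\cite{Haviv26}]\label{lemma:pairs}
Let $\calS$ be a collection of pairs of subsets of $[n]$. Suppose that for every $(A,B) \in \calS$ there is a permutation $\pi$ of $[n]$ with $\pi(A)=B$ and with $\pi(A') \neq B'$ for all other $(A',B') \in \calS$. Then $m(n) \geq |\calS|$.
\end{lemma}

\begin{proof}
Choose one such permutation for each pair. The permutation chosen for $(A,B)$ is the only chosen one that maps $A$ to $B$. So these permutations are distinct and form a setwise distinguishable family.
\end{proof}

Every ordering of a setwise distinguishable family is skew setwise distinguishable. The next lemma therefore gives the upper bounds in both Theorem~\ref{thm:main} and Theorem~\ref{thm:skew}.

\begin{lemma}\label{lemma:upper}
A skew setwise distinguishable sequence of permutations of $[n]$ has length at most $C_n$.
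\end{lemma}

\begin{proof}
To a permutation $\pi$ of $[n]$, assign the real polynomial
\[ p_\pi(x_1,\ldots,x_n,y_1,\ldots,y_n) = \prod_{r=1}^{n} (x_r - y_{\pi(r)}). \]
Substitute for $x$ and $y$ the characteristic vectors of $A$ and $\overline{B}$. The $r$th factor is nonzero exactly when the statements $r \in A$ and $\pi(r) \in B$ are both true or both false. Hence $p_\pi$ is nonzero at this point if and only if $\pi(A)=B$.

Let $\pi_1,\ldots,\pi_m$ be a skew setwise distinguishable sequence with sets $A_1,\ldots,A_m$. Evaluating $p_{\pi_1},\ldots,p_{\pi_m}$ at the points of the pairs $(A_j,\pi_j(A_j))$ gives a triangular matrix with nonzero diagonal. So these polynomials are linearly independent.

Let $V_k$ be the space of homogeneous multilinear polynomials of degree $k$ in the $2n$ variables, and let $\partial$ be the sum of the $2n$ partial derivatives. Since $\partial$ is a derivation that annihilates each factor of $p_\pi$, every $p_\pi$ lies in the kernel of $\partial: V_n \to V_{n-1}$.

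Declare the monomials to be orthonormal. The adjoint $\partial^*$ sends a monomial to the sum of its products with the variables that do not occur in it, and a direct check gives $\partial\partial^*-\partial^*\partial = (2n-2k)I$ on $V_k$. For $k=n-1$ this shows that $\partial\partial^*$ is positive definite on $V_{n-1}$. Thus $\partial: V_n \to V_{n-1}$ is onto, and its kernel has dimension $\binom{2n}{n}-\binom{2n}{n-1}=C_n$.
\end{proof}

We now show that this bound is attained in the skew setting. Let $\calD$ be the collection of pairs $(A,B)$ of subsets of $[n]$ such that $|A|=|B|$ and $|B \cap [t]| \leq |A \cap [t-1]|$ for all $t \in [n]$. For any two sets $A,B \subseteq [n]$, put
\[ \omega(A,B) = \sum_{j \in B}(2j-1) - \sum_{i \in A} 2i. \]

\begin{lemma}\label{lemma:dyck}
We have $|\calD|=C_n$. Moreover, for every $(A,B) \in \calD$ there is a permutation $\pi$ of $[n]$ such that $\pi(A)=B$ and $\omega(A',\pi(A')) < \omega(A,B)$ for all subsets $A' \neq A$ of $[n]$.
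\end{lemma}

\begin{proof}
Encode a pair $(A,B)$ by a walk of $2n$ steps of $\pm 1$, where step $2t-1$ goes down if and only if $t \in B$, and step $2t$ goes up if and only if $t \in A$. The walk ends at height $2(|A|-|B|)$, and its height after $2t-1$ steps is $2(|A \cap [t-1]|-|B \cap [t]|)+1$. Hence $\calD$ corresponds to the Dyck paths of length $2n$, of which there are $C_n$.

Given $(A,B) \in \calD$, let $\pi$ map $A$ onto $B$ and $\overline{A}$ onto $\overline{B}$, both in increasing order. If $i$ is the $r$th element of $A$, then $|B \cap [i]| \leq r-1$, so $\pi(i)>i$. If $i$ is the $r$th element of $\overline{A}$, then $|\overline{B} \cap [i]| \geq |\overline{A} \cap [i]| = r$, so $\pi(i) \leq i$. Now,
\[ \omega(A',\pi(A')) = \sum_{i \in A'} \big(2(\pi(i)-i)-1\big), \]
and the summand is positive for $i \in A$ and negative for $i \notin A$. The sum is thus uniquely maximized at $A'=A$.
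\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:skew}]
List the pairs $(A_j,B_j)$ of $\calD$ in nondecreasing order of $\omega$, and let $\pi_j$ be the permutations given by Lemma~\ref{lemma:dyck}. If $i \neq j$ and $\pi_i(A_j)=B_j$, then $A_j \neq A_i$, so $\omega(A_j,B_j)<\omega(A_i,B_i)$ and $j<i$. The sequence is therefore skew setwise distinguishable and has length $C_n$. Lemma~\ref{lemma:upper} completes the proof.
\end{proof}

The same permutations already improve the lower bound in~\eqref{eq:old}.

\begin{corollary}\label{cor:explicit}
For every positive integer $n$, it holds that $m(n) \geq 2C_n/(n^2+2)$.
\end{corollary}

\begin{proof}
For $(A,B) \in \calD$ with $|A|=k$, we have $0 \leq \omega(A,B) \leq 2k(n-k) \leq n^2/2$. Hence at least $C_n/(n^2/2+1)$ pairs of $\calD$ share a value of $\omega$. By Lemma~\ref{lemma:dyck}, these pairs satisfy the hypothesis of Lemma~\ref{lemma:pairs}.
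\end{proof}

\section{The Lower Bound}\label{sec:lower}

This section proves the lower bound in Theorem~\ref{thm:main}. Extending permutations by a fixed point shows that $m(n) \geq m(n-1)$. We may therefore assume throughout that $n$ is even and sufficiently large. All implicit constants are absolute.

\subsection{Preliminaries}

Put $L=\ln n$ and $\T=\R/\Z$. For $z \in \T$, let $\|z\|$ be the distance from $z$ to $0$, so that $\|z\| \leq 1/2$. For a vector $v$ in $\Z^n$ or $\T^n$ and sets $A,B \subseteq [n]$, write
\[ v(A,B) = \sum_{j \in B} v_j - \sum_{i \in A} v_i. \]
We fix the nondecreasing integer weights
\[ w_i = \Big\lfloor 2L^{10}\sqrt{n} \cdot \ln \frac{i}{n+1-i} \Big\rfloor \qquad (i \in [n]). \]

\begin{definition}\label{def:high}
The {\em height function} of a pair $(A,B)$ of subsets of $[n]$ is $h(t)=|A \cap [t]|-|B \cap [t]|$. The pair is {\em high} if $|A|=|B|$ and for all $t \in [n-1]$,
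\[ \frac{\sqrt{\min(t,n-t)}}{L^2} \leq h(t) \leq L\sqrt{n}. \]
\end{definition}

Heights are integers, so a high pair has $h(t) \geq 1$ for all $t \in [n-1]$. The pairs $(A,B)$ and $(\overline{B},\overline{A})$ have the same height function, so one is high if and only if the other is. If $|A|=|B|$, summation by parts gives $w(A,B)=\sum_{t=1}^{n-1} h(t)(w_{t+1}-w_t)$. Since $w_n-w_1 \leq 4L^{11}\sqrt{n}+1$, every high pair satisfies
\begin{equation}\label{eq:range}
0 \leq w(A,B) \leq 5L^{12}n.
\end{equation}

\subsection{Counting High Pairs}

\begin{lemma}\label{lemma:count}
The number of high pairs is at least $4^n/(64L^3n^{3/2})$.
\end{lemma}

\begin{proof}
Let $N=n/2$. Call a pair of subsets of $[N]$ {\em good} if its height function satisfies $\sqrt{t}/L^2 \leq h(t) \leq L\sqrt{n}$ for all $t \in [N]$. We first count the good pairs.

Choose a uniformly random pair of subsets of $[N]$, and condition on the event $h(1)=1$, which has probability $1/4$. The subsequent increments of $h$ are independent and equal $-1,0,1$ with probabilities $1/4,1/2,1/4$. Let $\rho$ be the first $t \in [N]$ with $h(t)<\sqrt{t}/L^2$, and let $\tau$ be the first $t \in [N]$ with $h(t)=0$. Each is set to $\infty$ if there is no such $t$. Note that $\rho \leq \tau$.

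By the reflection principle, for $t \in [N]$, the probability that $\tau>t$ equals the probability that a sum of $t-1$ increments lies in $\{0,1\}$. Hence $\Pr[\tau \geq t]=O(t^{-1/2})$ for $t \in [N]$, and
\[ \E\Big[\sqrt{\min(\tau,N)}\Big] = \sum_{t=1}^{N} \big(\sqrt{t}-\sqrt{t-1}\big)\Pr[\tau \geq t] = O(L). \]
Optional stopping for the martingale $h$ now gives
\[ 1 = \E[h(\min(\rho,N))] \leq \E[h(N)\mathbf{1}_{\rho=\infty}] + \frac{1}{L^2}\,\E\Big[\sqrt{\min(\tau,N)}\Big] = \E[h(N)\mathbf{1}_{\rho=\infty}] + O(1/L). \]
By Hoeffding's inequality and a union bound, $h$ exceeds $L\sqrt{n}$ somewhere with probability at most $Ne^{-L^2/2}$. As $h(N) \leq N$, this event contributes $o(1)$ to the last expectation. Therefore $\E[h(N)\mathbf{1}_{\mathrm{good}}] \geq 1/2$, and the pair is good with conditional probability at least $1/(2L\sqrt{n})$. So there are at least $4^N/(8L\sqrt{n})$ good pairs.

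Given good pairs $(A_1,B_1)$ and $(A_2,B_2)$ whose height functions $h_1,h_2$ agree at $N$, define
\[ A = A_1 \cup \{n+1-j \mid j \in B_2\} \qquad\text{and}\qquad B = B_1 \cup \{n+1-i \mid i \in A_2\}. \]
Then $|A|=|B|$, and the height function of $(A,B)$ satisfies $h(t)=h_1(t)$ and $h(n-t)=h_2(t)$ for $t \in [N]$. So $(A,B)$ is high, and it determines the two good pairs. There are at most $L\sqrt{n}$ possible heights at $N$. By the Cauchy--Schwarz inequality, the number of high pairs is at least $\big(4^N/(8L\sqrt{n})\big)^2/(L\sqrt{n})$, as claimed.
\end{proof}

\subsection{Matchings Along a Prescribed Direction}

Given $u \in \T^n$, call an ordered pair $(i,j) \in [n]^2$ {\em admissible} if
\[ w_j-w_i > \sqrt{n} \cdot \|u_j-u_i\|. \]
Along an admissible pair the weight strictly increases, and the label $u$ changes much less than the weight does.

\begin{lemma}\label{lemma:matching}
Let $(A,B)$ be a high pair, and let $u \in \T^n$ be uniformly random. With probability at least $3/4$, there is a bijection $\sigma: A \to B$ such that $(i,\sigma(i))$ is admissible for all $i \in A$.
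\end{lemma}

\begin{proof}
We first show that the labels are well distributed with high probability, and then verify Hall's condition for any such labels.

\medskip\noindent{\bf Distribution of the labels.}
An {\em arc of depth $r$} is a set $J=[a2^{-r},(a+1)2^{-r}) \subseteq \T$ with $a$ an integer. Its length is $|J|=2^{-r}$. For $E \in \{A,B\}$, an interval of integers $I \subseteq [n]$, and an arc $J$, let
\[ \nu_E(I,J) = |\{i \in E \cap I \mid u_i \in J\}| \qquad\text{and}\qquad \Delta_E(I,J) = \nu_E(I,J)-|J|\cdot|E \cap I|. \]
By Bernstein's inequality, a binomial variable with mean at most $\mu>0$ deviates from its mean by $z$ or more with probability at most $2\exp(-\min(z^2/(4\mu),3z/4))$. Hence the bound
\begin{equation}\label{eq:disc}
|\Delta_E(I,J)| \leq 10L\Big(1+\sqrt{|I|\cdot|J|}\Big)
\end{equation}
fails with probability at most $2n^{-7}$. There are at most $4n^3$ triples $(E,I,J)$ with $|J| \geq 1/n$, so with probability at least $3/4$, inequality~\eqref{eq:disc} holds for all of them. Fix $u$ with this property.

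Let $Z \subseteq B$ be nonempty, and let $\Gamma$ be the set of $i \in A$ such that $(i,j)$ is admissible for some $j \in Z$. Since $|A|=|B|$, Hall's theorem reduces the lemma to showing that $|\Gamma| \geq |Z|$.

\medskip\noindent{\bf Admissible pairs near the maximum of $Z$.}
Put
\[ t=\max Z, \qquad s=\min(t,n+1-t), \qquad g=s/L^{10}. \]
As $h(1)=1$, we have $1 \notin B$, so $t \geq 2$. The derivative of $\ln(z/(n+1-z))$ is at least $1/\min(z,n+1-z)$, which is at least $1/(2s)$ for $z \in [t-s,t] \cap [1,n]$. Consequently, all $i,j \in [n]$ with $t-s \leq i<j \leq t$ satisfy
\begin{equation}\label{eq:slope}
w_j-w_i > \sqrt{n}\cdot\frac{j-i}{g}-1.
\end{equation}
Let $t_0=t-\lceil g \rceil$, and note that $t_0 \geq \max(1,t-s)$. By~\eqref{eq:slope}, we have $w_t-w_{t_0}>\sqrt{n}-1 \geq \sqrt{n}/2$. Thus $(i,t)$ is admissible for every $i \leq t_0$, and $A \cap [t_0] \subseteq \Gamma$.

If $g \leq 1$, then $t_0=t-1$, and $h(t-1) \geq 1$ gives
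\[ |\Gamma| \geq |A \cap [t-1]| \geq |B \cap [t-1]|+1 \geq |Z|. \]
From now on, assume that $g>1$. Define $f:\T \to \R$ by
\[ f(z) = \max_{j \in Z}\big(j-g\|z-u_j\|\big). \]
This function is $g$-Lipschitz, takes values in $[t-g/2,t]$, and satisfies $j \leq f(u_j)$ for all $j \in Z$. We claim that
\begin{equation}\label{eq:below}
i \in A \text{ and } i \leq f(u_i)-\sqrt{g} \quad\Longrightarrow\quad i \in \Gamma.
\end{equation}
This is already known for $i \leq t_0$. For $i>t_0$, take $j \in Z$ attaining the maximum in $f(u_i)$. Then
\[ j-i \geq g\|u_j-u_i\|+\sqrt{g} \geq g\|u_j-u_i\|+g/\sqrt{n}. \]
In particular, $t-s \leq i<j \leq t$, and~\eqref{eq:slope} shows that $(i,j)$ is admissible.

\medskip\noindent{\bf Approximating $f$ by step functions.}
Let $k$ be the least integer with $2^k \geq \sqrt{g}$. Then $2^k \leq 2\sqrt{g} \leq n$ and $k=O(L)$. For every arc $J$ of depth at most $k$, put
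\[ t_J = \Big\lfloor \inf_{z \in J} f(z)-\sqrt{g} \Big\rfloor. \]
We have $t-3g \leq t_J \leq t-1$, which implies that $\min(t_J,n-t_J) \geq s/2$. Since $(A,B)$ is high,
\begin{equation}\label{eq:height}
h(t_J) \geq \frac{\sqrt{s/2}}{L^2} = L^3\sqrt{g/2}.
\end{equation}

Consider an arc $J$ of depth $k$. By~\eqref{eq:below}, every $i \in A \cap [t_J]$ with $u_i \in J$ lies in $\Gamma$. On the other hand, every $j \in Z$ with $u_j \in J$ satisfies
\[ j \leq f(u_j) \leq \inf_{z \in J} f(z)+g2^{-k} \leq t_J+3\sqrt{g}. \]
The interval $I=(t_J,t_J+3\sqrt{g}] \cap [n]$ has $|I|\cdot|J| \leq 3$, so~\eqref{eq:disc} gives $\nu_B(I,J)=O(L)$. Summing over the $2^k$ arcs of depth $k$, we obtain
\begin{align}
|\Gamma|-|Z| &\geq \sum_{J}\big(\nu_A([t_J],J)-\nu_B([t_J],J)\big)-O(L\sqrt{g}) \nonumber\\
&= \sum_{J}|J|\cdot h(t_J)+D_A(k)-D_B(k)-O(L\sqrt{g}), \label{eq:hall}
\end{align}
where $D_E(r)$ denotes the sum of $\Delta_E([t_J],J)$ over all arcs $J$ of depth $r$.

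\medskip\noindent{\bf Chaining.}
The only arc of depth $0$ is $\T$, so $D_E(0)=0$. For an arc $J$ of depth $r \in [k]$, let $\widehat{J}$ be the arc of depth $r-1$ containing it. The Lipschitz property and the inequality $g2^{-r} \geq 1/2$ give
\[ 0 \leq t_J-t_{\widehat{J}} \leq 2g2^{-r}+1 \leq 4g2^{-r}. \]
The quantity $\Delta_E$ is additive in each of its two arguments. Hence, by~\eqref{eq:disc},
\[ |D_E(r)-D_E(r-1)| = \bigg|\sum_{J \text{ of depth } r}\Delta_E\big((t_{\widehat{J}},t_J],J\big)\bigg| \leq 2^r \cdot 10L\big(1+2\sqrt{g}\,2^{-r}\big) = O(L\sqrt{g}). \]
Summing over $r \in [k]$ yields $|D_E(k)|=O(L^2\sqrt{g})$. Substituting this bound and~\eqref{eq:height} into~\eqref{eq:hall}, we conclude that
\[ |\Gamma|-|Z| \geq L^3\sqrt{g/2}-O(L^2\sqrt{g}) > 0 \]
for sufficiently large $n$. This verifies Hall's condition.
\end{proof}

Two such matchings combine into a permutation with the following property.

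\begin{definition}\label{def:aligned}
For $u \in \T^n$, a permutation $\pi$ of $[n]$ is {\em $u$-aligned with $(A,B)$} if $\pi(A)=B$ and, for every subset $A' \neq A$ of $[n]$ and $B'=\pi(A')$,
\[ \sqrt{n}\cdot\|u(A,B)-u(A',B')\| < w(A,B)-w(A',B'). \]
\end{definition}

\begin{corollary}\label{cor:aligned}
Let $(A,B)$ be a high pair, and let $u \in \T^n$ be uniformly random. With probability at least $1/2$, some permutation is $u$-aligned with $(A,B)$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lemma:matching} to $(A,B)$ and to $(\overline{B},\overline{A})$. With probability at least $1/2$, we obtain both bijections $\sigma:A \to B$ and $\sigma':\overline{B} \to \overline{A}$. Let $\pi$ agree with $\sigma$ on $A$ and with the inverse of $\sigma'$ on $\overline{A}$. Then $(i,\pi(i))$ is admissible for $i \in A$, and $(\pi(i),i)$ is admissible for $i \notin A$.

Let $A' \neq A$ and $B'=\pi(A')$. For $v \in \{u,w\}$, we have
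\[ v(A,B)-v(A',B') = \sum_{i \in A \setminus A'}(v_{\pi(i)}-v_i)+\sum_{i \in A' \setminus A}(v_i-v_{\pi(i)}). \]
There is at least one term on the right. The required inequality follows from admissibility, applied to each term, and the triangle inequality.
\end{proof}

\subsection{Points and Lines}

The next lemma supplies points $(x,\phi(x)) \in \Z \times \T$ and slopes $\alpha(x)$, such that the line through each point with its slope stays away from all the other points.

\begin{lemma}\label{lemma:lines}
Let $d$ and $q$ be positive integers, and let $P=16dq^2$. There are a set $X \subseteq \{0,1,\ldots,P^d-1\}$ of size $q^d$ and functions $\phi,\alpha:X \to \T$ such that for all distinct $x,x' \in X$,
\[ \|\phi(x)-\phi(x')-(x-x')\alpha(x)\| \geq \frac{3}{4P}. \]
\end{lemma}

\begin{proof}
Let $X$ consist of the integers $x=\sum_{i=0}^{d-1}x_iP^i$ with digits $x_i \in \{0,\ldots,q-1\}$, and define
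\[ \phi(x)=\frac{1}{P}\sum_{i=0}^{d-1}x_i^2 \qquad\text{and}\qquad \alpha(x)=\sum_{i=0}^{d-1}\frac{2x_i}{P^{i+1}} \pmod 1. \]
For distinct $x,x' \in X$, write $\delta_i=x_i-x'_i$. In the expansion
\[ (x-x')\alpha(x)=\sum_{i,j}2x_i\delta_jP^{j-i-1}, \]
the terms with $j>i$ are integers, and the terms with $j=i$ add up to $\frac{2}{P}\sum_i x_i\delta_i$. The sum $\eta$ of the terms with $j<i$ satisfies
\[ |\eta| \leq 2dq^2\sum_{r \geq 2}P^{-r} \leq \frac{4dq^2}{P^2}=\frac{1}{4P}. \]
Since $x_i^2-(x'_i)^2=2x_i\delta_i-\delta_i^2$, it follows that
\[ \phi(x)-\phi(x')-(x-x')\alpha(x) \equiv -\frac{1}{P}\sum_i\delta_i^2-\eta \pmod 1. \]
Now $1 \leq \sum_i\delta_i^2 \leq dq^2=P/16$. So the absolute value of the right-hand side lies between $3/(4P)$ and $1/2$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Lemma~\ref{lemma:upper}. For the lower bound, set
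\[ d=\bigg\lceil\sqrt{\frac{\log n}{\log\log n}}\,\bigg\rceil, \qquad P_0=\Big(\frac{\sqrt{n}}{4}\Big)^{1/(d+1)}, \qquad q=\bigg\lfloor\sqrt{\frac{P_0}{16d}}\bigg\rfloor, \qquad P=16dq^2. \]
Here $\log P_0=\Theta(\sqrt{\log n \cdot \log\log n})$. For large $n$, we thus have $P_0 \geq 16d$ and $q \geq \sqrt{P_0/(64d)}$. Since $P \leq P_0$,
\begin{equation}\label{eq:window}
\frac{P^d}{\sqrt{n}} \leq \frac{1}{4P},
\end{equation}
and
\begin{equation}\label{eq:gain}
\frac{q^d}{P} \geq \frac{P_0^{d/2-1}}{(64d)^{d/2}} = \frac{n^{1/4}}{2P_0^{3/2}(64d)^{d/2}} \geq n^{1/4}\cdot 2^{-O(\sqrt{\log n \cdot \log\log n})}.
\end{equation}
Let $X$, $\phi$, and $\alpha$ be given by Lemma~\ref{lemma:lines}.

Choose, uniformly and independently, a vector $\theta \in \T^n$, an element $\beta \in \T$, and an integer $b$ with $-P^d<b \leq 5L^{12}n$. For $x \in X$, define $u^{x} \in \T^n$ by
\[ u^{x}_i=\theta_i-w_i\,\alpha(x). \]
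For each fixed $x$, this vector is uniformly distributed. Let $\calS$ be the collection of high pairs $(A,B)$ that satisfy the following conditions.
\begin{enumerate}
\item\label{itm:level} The integer $x=w(A,B)-b$ belongs to $X$.
\item\label{itm:perm} Some permutation is $u^x$-aligned with $(A,B)$.
\item\label{itm:phase} It holds that $\|\theta(A,B)-\beta-\phi(x)\| \leq 1/(8P)$.
\end{enumerate}

We first show that $\calS$ satisfies the hypothesis of Lemma~\ref{lemma:pairs}, for every outcome of the random choices. Take $(A,B) \in \calS$, put $x=w(A,B)-b$, and let $\pi$ be a permutation given by Item~\ref{itm:perm}. Suppose for contradiction that $\pi(A')=B'$ for another pair $(A',B') \in \calS$, and put $x'=w(A',B')-b \in X$. Then $A' \neq A$, so Definition~\ref{def:aligned} applies. It shows that $x>x'$ and, together with~\eqref{eq:window}, that
\[ \|\theta(A,B)-\theta(A',B')-(x-x')\alpha(x)\| = \|u^x(A,B)-u^x(A',B')\| < \frac{x-x'}{\sqrt{n}} \leq \frac{1}{4P}. \]
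Item~\ref{itm:phase}, applied to both pairs, gives
\[ \|\theta(A,B)-\theta(A',B')-(\phi(x)-\phi(x'))\| \leq \frac{1}{4P}. \]
Hence $\|\phi(x)-\phi(x')-(x-x')\alpha(x)\| \leq 1/(2P)$, contradicting Lemma~\ref{lemma:lines}. Therefore $m(n) \geq |\calS|$.

It remains to estimate the expected size of $\calS$. Fix a high pair. There are at most $6L^{12}n$ possible values of $b$, and by~\eqref{eq:range}, exactly $q^d$ of them satisfy Item~\ref{itm:level}. Given such a value, Item~\ref{itm:perm} holds with probability at least $1/2$ over $\theta$, by Corollary~\ref{cor:aligned}. Given $b$ and $\theta$, Item~\ref{itm:phase} holds with probability $1/(4P)$ over $\beta$. Using Lemma~\ref{lemma:count} and~\eqref{eq:gain}, we obtain
\[ m(n) \geq \E[|\calS|] \geq \frac{4^n}{64L^3n^{3/2}}\cdot\frac{q^d}{6L^{12}n}\cdot\frac{1}{8P} \geq \frac{4^n}{n^{9/4}}\cdot 2^{-O(\sqrt{\log n \cdot \log\log n})}, \]
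as required.
\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

We have shown that $4^n/m(n)$ lies between $\Omega(n^{3/2})$ and $n^{9/4+o(1)}$. The exact order of $m(n)$ remains open. In particular, we were unable to decide whether $m(n)=\Theta(C_n)$. By Theorem~\ref{thm:skew}, any improvement of the upper bound must use the requirement that each permutation be distinguished from all the others, and not only from its predecessors in some order. It would also be interesting to match the lower bound of Theorem~\ref{thm:main} with an explicit family.

The application to kernelization in~\cite{Haviv26} needs an additional property of the collection of pairs: every permutation must map $A$ to $B$ for some pair $(A,B)$ in the collection. We have not established this property for our collections, so our results do not by themselves change the kernel lower bounds proved there.

\end{document}
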